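\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{bm}

\begin{document}

\title{Minimal inner friction of a disordered quantum Otto engine: sharp finite-time limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We determine how much inner friction is unavoidable when an Otto engine made of randomly misaligned spins is driven by a single field for a time $\tau$. The friction is minimized over all driving protocols and displays a threshold. If the final control field is weaker than the static one, the minimum decays exponentially with $\tau$, and we bound the rate from both sides. If it is stronger, the minimum decays as $1/\tau$ for planar disorder and as $1/\tau^2$ for disorder on the sphere. In these cases we obtain the exact prefactor and construct protocols of bounded amplitude that attain it. This fixes the largest power available close to the ideal efficiency. It also gives the least density of defects, asymptotically $1/(4J\tau)$, with which an Ising chain can be driven across its critical point.
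\end{abstract}

\maketitle

\section{Introduction}

Heat engines made of a few quantum degrees of freedom are now operated in the laboratory \cite{peterson}, and it is natural to ask which of their losses are fundamental and which can be designed away. The Otto cycle is the usual setting for this question, since it exchanges work and heat in separate strokes. If a work stroke has a finite duration and the control does not commute with the static Hamiltonian, transitions between the energy levels occur. Their energy cost is known as inner friction \cite{kosloff,plastina}.

Alecce \textit{et al} \cite{alecce} studied this effect in a sample of spins whose axes are randomly tilted with respect to the control field. They drove it with a linear ramp and found numerically that work, power and efficiency deteriorate as the disorder grows. Their analysis leaves open how much of the loss is due to the disorder and how much to the choice of ramp.

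For a spin of known orientation, friction can be removed altogether, either with auxiliary fields \cite{delcampo,sta} or by shaping the original control \cite{hegerfeldt,liu}. Such solutions depend on the orientation, whereas a disordered sample has to be driven by one field common to all spins. Control theory provides controllability results for continuous ensembles of this kind \cite{likhaneja,beauchard}.

To our knowledge, the strongest quantitative results concern the transverse-field Ising chain, whose momentum modes are equivalent to a sample with uniformly distributed tilts. A linear ramp across its critical point leaves an excitation density of order $\tau^{-1/2}$ \cite{dziarmaga}, and power-law ramps reach $\tau^{-1}$ up to a logarithm \cite{barankov}. Optimized schedules have been computed for finite chains \cite{wu}, recently also for the Otto cycle \cite{arezzo}. For digital protocols with $d$ layers, Mbeng, Fazio and Santoro proved the lower bound $1/(2d+2)$ and observed a $\tau^{-1}$ law numerically \cite{mbeng}. Marwaha \cite{marwaha} and Kol \textit{et al} \cite{kol} have now proved that this bound is attained. These theorems count layers. They do not give the optimum at fixed duration, since a protocol of given duration can have arbitrarily many layers.

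In this paper we solve the fixed-duration problem, at long times, for the engine of Ref.~\cite{alecce}. Our main result is the exact leading term of the minimal friction when the final control field exceeds the static one. It holds for any positive continuous distribution of tilts, with or without a bound on the field amplitude. In the special case of the Ising chain it is smaller by a factor $\pi/2$ than what the digital optimum guarantees, and no protocol can improve on it. For weaker fields we prove that the minimal friction is exponentially small, but never zero.

Sec.~\ref{sec:model} defines the model and the optimization problem. In Sec.~\ref{sec:results} we state the results, prove the lower bounds and discuss the performance of the engine. The protocols that establish the upper bounds are constructed in Sec.~\ref{sec:impl}, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Model and methodology}\label{sec:model}

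In this section we describe the sample and the allowed protocols, and express the losses of the cycle through a single transition probability. We set $\hbar=k_B=1$.

\subsection{Disordered sample and driving protocols}

As in Ref.~\cite{alecce}, a spin with tilt $\theta\in[0,\pi]$ has the Hamiltonian
\begin{equation}
H=\frac{\omega_0}{2}\sigma_z+\lambda(t)(\cos\theta\,\sigma_z+\sin\theta\,\sigma_x).
\end{equation}
We take the tilts to have the probability density
\begin{equation}
G(\theta)=G_0(\theta)\sin^{\nu-1}\theta ,\qquad g=G_0(\pi),
\end{equation}
with $G_0$ continuous and strictly positive on $[0,\pi]$. Planar disorder, $\nu=1$, includes the Gaussian and flat distributions of Ref.~\cite{alecce}. The case $\nu=2$ describes axes distributed over the sphere.

The compression stroke takes $\lambda$ from $0$ to $\lambda^*>0$ in a time $\tau$. We measure time in units of $2/\omega_0$ and define
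\begin{equation}
u=\frac{2\lambda}{\omega_0},\qquad r=\frac{2\lambda^*}{\omega_0},\qquad T=\frac{\omega_0\tau}{2},\qquad \delta=\pi-\theta .
\end{equation}
We assume $r\neq1$. Both $r<1$ and $r>1$ occur in Ref.~\cite{alecce}. A time-independent rotation of each spin turns $2H/\omega_0$ into
\begin{equation}\label{eq:h}
h_u(\delta)=(u-\cos\delta)\,\sigma_z+\sin\delta\,\sigma_x ,
\end{equation}
with eigenvalues $\pm E_u$, where $E_u=|e^{i\delta}-u|$.

A protocol is any real integrable function $u(t)$ on $[0,T]$, the same for all spins, and $U(\delta)$ denotes its propagator. Sudden switches are allowed. Since $U$ depends continuously on $u$ in the $L^1$ norm, smooth protocols approximate them arbitrarily well.

\subsection{Inner friction along the cycle}

Let $R_j(\alpha)=e^{-i\alpha\sigma_j}$ and $\Theta(\delta)=\arg(e^{i\delta}-r)\in[0,\pi]$. The initial and final ground states are $R_y(-\delta/2)|{\uparrow}\rangle$ and $R_y(-\Theta/2)|{\uparrow}\rangle$. The transition probability is therefore
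\begin{equation}\label{eq:A}
p(\delta)=|A(\delta)|^2,\qquad A=\langle{\downarrow}|R_y(\Theta/2)\,U\,R_y(-\delta/2)|{\uparrow}\rangle .
\end{equation}
It would vanish for the ideal stroke
\begin{equation}\label{eq:xi}
U=R_y(\xi),\qquad \xi(\delta)=\frac{\delta-\Theta(\delta)}{2}.
\end{equation}
We call $p'$ the transition probability of the expansion stroke. Since $h_u$ is real, running a protocol backwards transposes $U$ and gives $p'=p$. The two strokes thus pose the same control problem.

Following Ref.~\cite{alecce}, we assume that the isochores thermalize the spins completely and take a negligible time. The level spacings are $\omega_0$ at the cold bath and $\omega_2=\omega_0E_r$ at the hot one. Put $\zeta_c=\tanh(\beta_c\omega_0/2)$ and $\zeta_h(\theta)=\tanh(\beta_h\omega_2/2)$, with $\beta_c>\beta_h>0$. The energies at the four corners of the cycle are
\[
-\frac{\omega_0\zeta_c}{2},\quad -\frac{\omega_2\zeta_c}{2}(1-2p),\quad -\frac{\omega_2\zeta_h}{2},\quad -\frac{\omega_0\zeta_h}{2}(1-2p').
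\]
With a bar for the average over $G$, the inner friction of the compression and of the expansion is
\begin{equation}\label{eq:fric}
F_c=\overline{\omega_2\zeta_c\,p},\qquad F_e=\overline{\omega_0\zeta_h\,p'} .
\end{equation}

\subsection{Figures of merit}

The work extracted and the heat absorbed from the hot bath, per spin, are
\begin{equation}\label{eq:WQ}
W=W_0-F_c-F_e,\qquad Q=Q_0-F_c .
\end{equation}
Their frictionless values are $W_0=\frac12\overline{(\omega_2-\omega_0)(\zeta_c-\zeta_h)}$ and $Q_0=\frac12\overline{\omega_2(\zeta_c-\zeta_h)}$. For two strokes of equal duration the power is $\mathcal P=W/(2\tau)$. We use the efficiency of the whole sample, $\eta=W/Q$, rather than the average of the single-spin efficiencies, and write $\eta_0=W_0/Q_0$.

Both quantities in (\ref{eq:fric}) have the form $\int_0^\pi\varrho\,p\,d\delta$, where the weight $\varrho(\delta)$ is $\sin^{\nu-1}\delta$ times a positive continuous function. For any such weight we define
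\begin{equation}
\mathcal F(T)=\inf_{u}\int_0^\pi\varrho(\delta)\,p(\delta)\,d\delta,\qquad \varrho_0=\lim_{\delta\to0}\frac{\varrho(\delta)}{\delta^{\nu-1}} .
\end{equation}
Waiting at $u=0$ before a stroke does not change $p$, so $\mathcal F$ is non-increasing. Below, $c$ and $C$ are positive constants that depend neither on $T$ nor on the protocol, and $\asymp$ denotes equality up to such constants.

\section{Results and discussion}\label{sec:results}

\subsection{Minimal friction}

For $r>1$ we will prove that, as $T\to\infty$,
\begin{equation}\label{eq:main}
\mathcal F(T)=\frac{\kappa_\nu\,\varrho_0}{T^\nu}\,[1+o(1)],\qquad \kappa_1=\frac{\pi}{2},\quad \kappa_2=2 .
\end{equation}
The same formula holds if the protocols are restricted to $|\lambda(t)|\le\lambda^*$. For $r<1$, with unrestricted amplitude, we will prove that
\begin{equation}\label{eq:sub}
r^{\,eT/r+O(\ln T)}\le\mathcal F(T)\le C\,r^{\,2T/\pi}.
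\end{equation}

The threshold has a simple origin. The Hamiltonians of an antialigned spin, $\delta=0$, commute at all times. For $r>1$ its levels cross, so that $p(0)=1$ for every protocol. A stroke of duration $T$ cannot distinguish this spin from those with $\delta\ll1/T$, and they are excited as well.

For comparison, the Landau--Zener estimate for a linear ramp with $r>1$ is $p\simeq e^{-\pi T\delta^2/r}$ \cite{dziarmaga}, which gives a friction of order $T^{-\nu/2}$. Optimal driving doubles the exponent. For $r<1$ it replaces the usual $T^{-2}$ decay of a linear ramp by an exponential one.

\subsection{Bounds valid for every protocol}\label{sec:lower}

The propagator is an entire, $2\pi$-periodic function of $\delta$, with $U(-\delta)=\sigma_zU(\delta)\sigma_z$. For complex $\delta$, the anti-Hermitian part of (\ref{eq:h}) has norm $\sinh|\mathrm{Im}\,\delta|$, whatever the value of $u$. For real $\delta$ we have $\|\partial_\delta h_u\|=1$. It follows that
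\begin{equation}\label{eq:growth}
\|U(\delta)^{\pm1}\|\le e^{T\sinh|\mathrm{Im}\,\delta|},\qquad \|\partial_\delta U\|\le T\quad\mbox{for real }\delta .
\end{equation}

\subsubsection{Strong fields at finite times.}
Let $r>1$, so that $\Theta(0)=\pi$ and $|\Theta'|\le1/(r-1)$. The unit vector $R_y(\Theta/2)UR_y(-\delta/2)|{\uparrow}\rangle$ equals $|{\downarrow}\rangle$ at $\delta=0$, up to a phase. As $\delta$ grows, it moves with speed at most $T'=T+r/(2r-2)$. Hence
\begin{equation}\label{eq:finite}
p(\delta)\ge\cos^2(T'\delta),\qquad 0\le\delta\le\frac{\pi}{2T'} .
\end{equation}
In particular $\mathcal F(T)>0$ for all $T$. For the flat distribution, (\ref{eq:finite}) gives $\overline p\ge1/(4T')$ at every duration, to be compared with the optimal asymptotic value $1/(2T)$.

\subsubsection{Strong fields at long times.}
Take any sequence of protocols with $T\to\infty$, and let $S_T(y)=\langle{\uparrow}|U(y/T)|{\uparrow}\rangle$. These entire functions are even, satisfy $|S_T(0)|=1$, and are locally uniformly bounded by (\ref{eq:growth}). By Montel's theorem, every subsequence has a further subsequence that converges locally uniformly. Its limit $S$ is even and entire, with
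\begin{equation}
|S(0)|=1,\qquad |S(y)|\le e^{|\mathrm{Im}\,y|}.
\end{equation}
Since $\Theta=\pi+O(\delta)$, equation (\ref{eq:A}) gives $p(y/T)\to|S(y)|^2$. Along this subsequence, Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\liminf\,T^\nu\int_0^\pi\varrho\,p\,d\delta\ \ge\ \varrho_0\,I[S],\qquad I[S]=\int_0^\infty|S(y)|^2y^{\nu-1}dy .
\end{equation}

We may assume that $I[S]$ is finite. Because $S$ is even, $S(\sqrt{\bm k\cdot\bm k})$ is entire in $\bm k\in\mathbb C^\nu$. It is square integrable on $\mathbb R^\nu$, and it is bounded by $e^{|\mathrm{Im}\,\bm k|}$ because $|\mathrm{Im}\sqrt{\bm k\cdot\bm k}|\le|\mathrm{Im}\,\bm k|$. By the Paley--Wiener theorem \cite{stein}, such a function is the Fourier transform $\int\Phi(\bm q)e^{i\bm k\cdot\bm q}d^\nu q$ of a square integrable $\Phi$ supported in the unit ball. Let $v_\nu$ be the volume of this ball, so that $v_1=2$ and $v_2=\pi$. Plancherel's identity and the Cauchy--Schwarz inequality give
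\begin{equation}\label{eq:CS}
I[S]=\frac{(2\pi)^\nu}{\nu v_\nu}\int|\Phi|^2\ \ge\ \frac{(2\pi)^\nu}{\nu v_\nu^2}\left|\int\Phi\right|^2=\kappa_\nu .
\end{equation}
This proves the lower bound in (\ref{eq:main}).

Equality requires $\Phi$ to be constant on the ball. The excitation profile is then $(\sin y/y)^2$ for $\nu=1$ and the Airy pattern $[2J_1(y)/y]^2$ for $\nu=2$. Thus the minimal friction is a diffraction limit, with the duration of the stroke as the aperture. The extremal problem (\ref{eq:CS}) is classical in optics, and its discrete analogue for $\nu=1$ is used in Ref.~\cite{marwaha}.

\subsubsection{Weak fields.}
Let $r<1$. The initial ground state has the projector $(1-h_0)/2$, and its final energy is $-E_r(1-2p)$. Therefore
\begin{equation}\label{eq:energy}
2E_r\,p=E_r-\frac12\Tr[h_rUh_0U^{-1}] .
\end{equation}
We extend this identity to all real $\delta$, where both sides are even and periodic, multiply it by $\sin^2\delta$, and take the $k$th Fourier coefficient. Since $p\ge0$ and $\sin^2\delta\le C\varrho$, the coefficient of the left side is at most $C\int_0^\pi\varrho\,p\,d\delta$ in modulus.

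With $z=e^{i\delta}$, the first term on the right is $(1-rz)^{1/2}$ times $-\frac14(z-1/z)^2(1-r/z)^{1/2}$. The second factor is analytic for $|z|>r$ and does not vanish at $z=1/r$. By the standard asymptotics at a square-root singularity \cite{flajolet}, the coefficient has modulus $\asymp k^{-3/2}r^k$ for large $k$.

The second term on the right is entire. We shift the integration contour to $|\mathrm{Im}\,\delta|=1+\ln(1/r)$, where $2\sinh|\mathrm{Im}\,\delta|\le e/r$. By (\ref{eq:growth}), its coefficient is at most $Cr^ke^{eT/r-k}$. Altogether,
\begin{equation}
\int_0^\pi\varrho\,p\,d\delta\ \ge\ r^k\left(c\,k^{-3/2}-Ce^{eT/r-k}\right).
\end{equation}
For $k=\lceil eT/r+2\ln T\rceil$ and large $T$ the first term dominates, which proves the lower bound in (\ref{eq:sub}). By monotonicity, $\mathcal F(T)>0$ for all $T$.

\subsection{Extractable work and power at given efficiency}

The two strokes can be optimized independently. For $r>1$ their weights have $\varrho_0=g\omega_0(r-1)\zeta_c$ and $\varrho_0=g\omega_0\zeta_h(\pi)$. The largest extractable work is thus
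\begin{equation}\label{eq:Wmax}
W_{\max}=W_0-\frac{\kappa_\nu\,g\,\omega_0}{T^\nu}\left[(r-1)\zeta_c+\zeta_h(\pi)\right][1+o(1)] .
\end{equation}
To leading order, the unavoidable loss depends on the disorder only through the density $g$ of antialigned spins. For a Gaussian of small width $\sigma$ one has $g\asymp\sigma^{-1}e^{-\pi^2/2\sigma^2}$.

No positive work was found in Ref.~\cite{alecce} for the completely disordered sample. This is a feature of the ramps and temperatures used there. For the flat distribution, $\overline{E_r}>\overline{1+r\cos\theta}=1$, so that $W_0\to\frac12\zeta_c(\overline{\omega_2}-\omega_0)>0$ as $\beta_h\to0$. By (\ref{eq:main}) and (\ref{eq:sub}), this sample works as an engine if the bath is hot enough and the optimized strokes are long enough.

Suppose now that $W>0$. The second law then gives $Q>0$ and $\eta_0<1$, and (\ref{eq:WQ}) implies
\begin{equation}
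\eta_0-\eta=\frac{(1-\eta_0)F_c+F_e}{Q_0-F_c}.
\end{equation}
Let $\mathcal P_{\max}(\Delta)$ be the supremum of the power over all protocols and durations with $\eta\ge\eta_0-\Delta$. As $\Delta\to0$, both frictions must vanish, so $T\to\infty$ and $W\to W_0$. The power is then fixed by the shortest admissible $T$. For $r>1$ this gives
\begin{equation}\label{eq:Pmax}
\fl \mathcal P_{\max}(\Delta)=\frac{\omega_0W_0}{4}\left(\frac{Q_0\,\Delta}{\kappa_\nu\,g\,\omega_0\,[(1-\eta_0)(r-1)\zeta_c+\zeta_h(\pi)]}\right)^{1/\nu}[1+o(1)] .
\end{equation}
For $r<1$, (\ref{eq:sub}) gives $\mathcal P_{\max}(\Delta)\asymp1/\ln(1/\Delta)$. Below threshold, approaching the ideal efficiency therefore costs only a logarithmic factor in power.

\subsection{Defects in the Ising chain}

The infinite chain $-J\sum_j(\sigma^x_j\sigma^x_{j+1}+u\,\sigma^z_j)$ decomposes into two-level systems with Hamiltonians $2Jh_u(\delta)$, where $\delta$ is the momentum. Its excitation density is $n_{\rm ex}=\pi^{-1}\int_0^\pi p\,d\delta$ \cite{dziarmaga}. We can thus apply (\ref{eq:main}) with $\varrho=1/\pi$ and $T=2J\tau$. For a passage in either direction between $u=0$ and $u=r>1$,
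\begin{equation}\label{eq:ising}
\inf_u\,n_{\rm ex}=\frac{1+o(1)}{2T}=\frac{1+o(1)}{4J\tau}.
\end{equation}
The proofs also cover $r=\infty$, by setting $\Theta\equiv\pi$. This is the problem of Refs.~\cite{mbeng,marwaha,kol}. As shown below, a sequence of $d$ layers can be run in a time $T\le\pi d/2$, so the digital optimum $1/(2d+2)$ guarantees $n_{\rm ex}\le\pi/(4T)$. Equation (\ref{eq:ising}) lowers this value by the factor $\pi/2$.

\section{Implementation of the optimal strokes}\label{sec:impl}

In this section we prove the upper bounds. For $r>1$ the sample is held at the crossing field $u=1$ for almost the whole stroke. Short interruptions turn this evolution into a filter that produces the diffraction profile near $\delta=0$. The filter fails at larger $\delta$, so we build it as an echo that cancels exactly for those spins, and rotate them separately in a negligible time. We treat the ingredients one by one and then assemble them. Overall signs of propagators are ignored.

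\subsection{Implementation of angle-dependent rotations}\label{sec:gates}

We use two results of quantum signal processing \cite{low,gilyen}. They are Theorems 3 and 5 of Ref.~\cite{gilyen}, taken at degree $2d$ in the variable $\cos(\phi/2)$. Let $x=\cos\phi$, and let $a(x)$ and $b(x)$ be polynomials of degrees at most $d$ and $d-1$.

(i) If $a$ and $b$ have complex coefficients and $|a|^2+(1-x^2)|b|^2=1$ on $[-1,1]$, there are real constants $\alpha_j$ such that
\begin{equation}\label{eq:qsp}
\fl V(\phi)\equiv\left(\begin{array}{cc}a&-b^*\sin\phi\\ b\sin\phi&a^*\end{array}\right)=R_z(\alpha_0)\prod_{j=1}^{2d}R_x(\phi/2)R_z(\alpha_j).
\end{equation}
After a change of the $\alpha_j$, the same holds with $R_y$ in place of $R_x$.

(ii) If $a$ and $b$ have real coefficients and $a^2+(1-x^2)b^2\le1$ on $[-1,1]$, they are the real parts of a pair as in (i).

A short and strong pulse of $u$ produces a kick $R_z(\alpha)$, with arbitrary accuracy uniformly in $\delta$. Kicks and free evolution generate the sequences (\ref{eq:qsp}) with $\phi=\delta$, as observed in Ref.~\cite{marwaha}. Indeed, $h_0=-R_y(-\delta/2)\sigma_zR_y(\delta/2)$, and hence
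\begin{equation}
R_y(\delta/2)R_z(\alpha)R_y(\delta/2)=R_z(\pi/2)\,e^{i(\alpha-\pi/2)h_0}.
\end{equation}
Since $e^{-i\pi h_0}=-1$, any $V(\delta)$ consists of $d+1$ kicks and $d$ free evolutions of durations $t_j\in[0,\pi]$. Its complex conjugate $V^*$ is obtained with opposite kicks and durations $\pi-t_j$. One of the two therefore takes a time at most $\pi d/2$. They have the same transition probability, because the eigenstates are real.

Let $\gamma(\delta)$ be smooth, real, odd and $2\pi$-periodic. Let $\epsilon_d$ be the sum of the moduli of the Fourier coefficients of $e^{i\gamma}$ with index $|j|>d$. The truncated Fourier series, divided by $1+\epsilon_d$, has the form $a+ib\sin\delta$ with $a$ and $b$ as in (ii). The resulting sequence satisfies
\begin{equation}\label{eq:gate}
\|V-R_y(\gamma)\|^2=2-2(a\cos\gamma+b\sin\delta\sin\gamma)\le4\epsilon_d .
\end{equation}
So does $V^*$, since $R_y(\gamma)$ is real. Conjugation by a kick gives $R_x(\gamma)$ with the same accuracy.

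For $r<1$ we apply this directly to the ideal stroke (\ref{eq:xi}), for which
\begin{equation}
e^{i\xi}=(1-re^{i\delta})^{1/4}(1-re^{-i\delta})^{-1/4}.
\end{equation}
The binomial coefficients of both factors have modulus at most one, so the $j$th Fourier coefficient is at most $r^{|j|}/(1-r^2)$. With $d=\lfloor2T/\pi\rfloor$, equation (\ref{eq:gate}) gives, for every spin,
\begin{equation}
p(\delta)\le\frac{8\,r^{2T/\pi}}{(1-r)(1-r^2)} .
\end{equation}
This completes the proof of (\ref{eq:sub}).

For $r>1$ we shall need angles that vary on a small scale $w$, by which we mean $|\gamma^{(k)}|\le C_kw^{-k}$ for all $k$. Integration by parts bounds the $j$th Fourier coefficient of $e^{i\gamma}$ by $C'_k(w|j|)^{-k}$. For these angles,
\begin{equation}\label{eq:tail}
\epsilon_d=O\left(d\,(wd)^{-k}\right)\qquad\mbox{for every }k\ge2 .
\end{equation}

\subsection{Implementation of the kicks with a weak field}\label{sec:weak}

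We next show that, for each fixed $k$ and large $M$, a kick $R_z(\alpha)$ with $|\alpha|\le\pi$ can be realized in a time $O(M)$, with amplitude $O(1/M)$ and error $O(M^{-k})$, uniformly in $\delta$. The argument is of a type familiar from the theory of semigroups in nilpotent groups \cite{hilgert}.

In the interaction picture the control couples to
\begin{equation}
e^{ith_0}\sigma_ze^{-ith_0}=X_0+X_1\cos2t+X_2\sin2t ,
\end{equation}
where $X_0+X_1=\sigma_z$ and $\|X_i(\delta)\|\le1$. At times that are multiples of $\pi$, this picture coincides with the laboratory one. Consider $u=\varepsilon v(t)$, with $v$ bounded and of such a duration.

Treat the $-i\varepsilon X_i$ as free generators. The Dyson series, truncated after order $k$, then assigns to $v$ an element of the free nilpotent group of step $k$. Its Lie algebra is $\mathfrak g_1\oplus\dots\oplus\mathfrak g_k$, where $\mathfrak g_j$ is spanned by the nested commutators of $j$ generators. The reachable elements are closed under products, by concatenating controls. They are also closed under the dilations $\mathfrak g_j\to s^j\mathfrak g_j$ with $s>0$, by rescaling $v$.

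We claim that every element is reachable. For $k=1$ it suffices to take linear combinations of $1$, $\cos2t$ and $\sin2t$ on $[0,\pi]$. Assume the claim for $k-1$, so that every element is reachable up to a central factor in $\exp\mathfrak g_k$. Given $X\in\mathfrak g_1$ and $Y\in\mathfrak g_{k-1}$, reach $e^X$, $e^Y$, $e^{-X}$ and $e^{-Y}$ in this way. The product of their $l$th powers is
\[
\exp\left(l^2[X,Y]+lZ\right),
\]
with $Z\in\mathfrak g_k$ independent of $l$. The reachable part of $\mathfrak g_k$ is a convex cone. Letting $l\to\infty$, we see that its closure contains every $[X,Y]$, and hence all of $\mathfrak g_k$. A dense convex cone in finite dimension is the whole space. The central factors can therefore be corrected, which proves the claim.

In particular, there is a fixed $v$ whose propagator is $e^{-i\varepsilon(X_0+X_1)}+O(\varepsilon^{k+1})$, that is, $R_z(\varepsilon)+O(\varepsilon^{k+1})$. The remainder of the Dyson series is uniform in $\delta$. Repeating this control $M$ times with $\varepsilon=\alpha/M$ gives the required kick.

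\subsection{Design of the filter}\label{sec:filter}

Fix a smooth radial probability density $\Phi$ on $\mathbb R^\nu$, positive in the open unit ball and zero outside. Let $\mu(q)$ be its marginal along one axis, and $S(y)=\int\mu(q)e^{iqy}dq$. The function $S$ is real, decays faster than any power, and satisfies $|S(y)|<1$ for $y\ne0$. By the identity in (\ref{eq:CS}), $I[S]$ is as close to $\kappa_\nu$ as we wish if $\Phi$ is close enough in $L^2$ to the uniform density. From now on, constants may depend on $\Phi$.

For a large integer $n$, take weights $c_0\propto\mu(0)$ and $c_j\propto2\mu(j/(n+1))$ for $j=1,\dots,n$, normalized to unit sum. They are positive, and $\sum_jc_jj^2\ge cn^2$. In terms of the Chebyshev polynomials $\mathsf T_j$ and $\mathsf U_j$, define $a$ and $b$ by
\begin{equation}\label{eq:ab}
|a(x)|^2=\sum_{j=0}^nc_j\mathsf T_j(x)^2,\qquad |b(x)|^2=\sum_{j=1}^nc_j\mathsf U_{j-1}(x)^2
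\end{equation}
for real $x$. Both sums are strictly positive, so we can choose $a$ and $b$, of degrees $n$ and $n-1$, with all their zeros in the open lower half-plane. Since $\mathsf T_j^2+(1-x^2)\mathsf U_{j-1}^2=1$, they define a sequence $V(\phi)$ of the form (\ref{eq:qsp}) with $d=n$.

We write $V\sigma_zV^{-1}=\bm m\cdot\bm\sigma$, where
\begin{equation}
m_z=f(x)\equiv2|a(x)|^2-1,\qquad m_x+im_y=2a^*b\sin\phi .
\end{equation}
Put $y=2(n+1)\phi$. Poisson summation gives
\[
f(\cos\phi)=\sum_jc_j\cos2j\phi=\frac{\sum_lS(y-2\pi(n+1)l)}{\sum_lS(2\pi(n+1)l)} .
\]
Hence, uniformly for $0\le\phi\le\pi/2$ and for every $k$,
\begin{equation}\label{eq:f}
f-S(y)\to0\quad(n\to\infty),\qquad |f|\le C_k(1+y)^{-k}.
\end{equation}

The component $m_z$ thus has the desired profile, and $\bm m$ approaches the equator for $y\gg1$. To switch the filter off without extra friction, we also need its azimuth to settle. We now prove that, for a suitable overall phase of $b$,
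\begin{equation}\label{eq:azimuth}
\int_{K/2}^{3K}|\bm m-\bm e_y|^2\,y\,dy=O(1/K)\qquad\mbox{for large }K\mbox{ and }n\ge K^2,
\end{equation}
where $\bm e_y=(0,1,0)$.

Consider $\Gamma(x)=-i\sqrt{1-x^2}\,b(x)/a(x)$ in the upper half-plane, with the root positive on $(-1,1)$. It has neither zeros nor poles there. Its limit at infinity has modulus one, and we fix the phase of $b$ so that $\Gamma(\infty)=1$. Then $\ln\Gamma$ is $O(1/|x|)$ at infinity and has only logarithmic singularities, at $x=\pm1$. It therefore belongs to the Hardy space $H^2$. Writing $\ln\Gamma=\ell+i\vartheta$ on the real axis, it follows that $\vartheta$ is the Hilbert transform of $\ell$. This transform has the kernel $1/[\pi(x-x')]$ and is an isometry of $L^2(\mathbb R)$ \cite{stein}. From the definitions,
\begin{equation}
\ell=\frac12\ln\frac{|1-f|}{1+f},\qquad m_x+im_y=i\sqrt{1-f^2}\,e^{i\vartheta}.
\end{equation}
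The second identity holds for $0\le\phi\le\pi$ and implies $|\bm m-\bm e_y|^2\le2f^2+\vartheta^2$.

The function $\ell$ is even and concentrated near $x=\pm1$. With $s=n^2(|x|-1)$, we have for all large $n$
\begin{equation}\label{eq:ell}
|\ell(x)|\le C\ln(1+1/|s|).
\end{equation}
For $|x|>1$ this follows from $\mathsf T_j(x)^2\ge1+j^2(|x|-1)$, which gives $f-1\ge cs$. For $0\le x\le1$ we have $|s|\asymp y^2$. If $y\le2$, then $j\phi\le1$ for all $j$, so that $1-f=2\sum_jc_j\sin^2j\phi\ge cy^2$ and $1+f\ge2\cos^21$. If $y\ge2$, then (\ref{eq:f}) gives $|f|\le1-c$, and hence $|\ell|\le C|f|=O(y^{-2})$. This proves (\ref{eq:ell}).

Split $\ell=\ell_1+\ell_2$ into its parts with $|s|\le K$ and $|s|>K$. By (\ref{eq:ell}),
\[
\|\ell_1\|_1=O(n^{-2}\ln K),\qquad \|\ell_2\|_2^2=O(n^{-2}K^{-1}).
\]
The range $K/2\le y\le3K$ is an interval in $x$ of length $O(K^2/n^2)$, at a distance at least $cK^2/n^2$ from the support of $\ell_1$. On this interval the Hilbert transform of $\ell_1$ is $O(K^{-2}\ln K)$. For $\ell_2$ we use the isometry. Together they give $\int\vartheta^2dx=O(n^{-2}K^{-1})$ over the interval. Since $|dx|\asymp y\,dy/n^2$ there, and $f$ is negligible by (\ref{eq:f}), we obtain (\ref{eq:azimuth}).

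\subsection{Implementation of the complete stroke}

Let $r>1$ and let $T$ be large. We choose
\begin{equation}
K=T^{1/20},\qquad n=\lceil K^2\rceil,\qquad w_1=K/T,\qquad w_2=K^3/T .
\end{equation}
Let $L$ be the largest multiple of $\pi$ with $4nL\le T(1-K^{-1/8})$, so that $4nL=T[1-o(1)]$. All rotation angles below are specified on $[0,\pi]$ and extend to smooth odd periodic functions.

\subsubsection{Evolution at the crossing field.}
For $u=1$ we have $h_1=2\sin(\delta/2)\,R_y(-\delta/4)\sigma_xR_y(\delta/4)$. Let $\gamma_2$ vary on the scale $w_2$, equal $\delta/4$ on $[0,\pi-w_2]$ and vanish near $\pi$. Define $B=R_y(\gamma_2)e^{-iLh_1}R_y(-\gamma_2)$ and $\phi=4L\sin(\delta/2)$. Then
\begin{equation}\label{eq:B}
B=\left\{\begin{array}{ll}R_x(\phi/2),&\delta\le\pi-w_2,\\ 1+O(Lw_2^2),\quad&\delta>\pi-w_2.\end{array}\right.
\end{equation}
The second line holds because $\phi/2=2L+O(Lw_2^2)$ there, and $2L$ is a multiple of $2\pi$. We realize $V(\phi)$ by inserting $B$ in (\ref{eq:qsp}). We realize $V(\phi)^{-1}$ in the same way, using $R_x(-\phi/2)=R_z(\pi/2)R_x(\phi/2)R_z(-\pi/2)$. The two sequences together contain $4n$ blocks $B$.

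\subsubsection{The echo.}
Let $\psi\in[0,\pi/2]$ vary on the scale $w_1$, vanish within $w_1$ of $0$ and of $\pi$, and equal $\pi/2$ on $[2w_1,\pi-2w_1]$. Let $\gamma_1$ vary on the same scale, equal $\pi/4$ on $[w_1,\pi-w_1]$ and vanish near $0$ and $\pi$. With $\chi=\pi/2-\psi$, we have on all of $[0,\pi]$
\begin{equation}
R_z(-\chi)=R_z(-\pi/2)\,R_y(-\gamma_1)R_x(\psi)R_y(\gamma_1).
\end{equation}
Finally, put $\tilde\xi=\xi+\chi$ for $\delta\le\pi/2$ and $\tilde\xi=\xi$ for $\delta\ge\pi/2$. Since
\[
\xi=\frac{\delta-\pi}{2}-\frac12\arg(1-e^{i\delta}/r),
\]
the function $\xi+\pi/2$ is odd about $0$, and $\xi$ is odd about $\pi$. Thus $\tilde\xi$ is also an admissible angle varying on the scale $w_1$. The stroke is
\begin{equation}\label{eq:stroke}
U=R_y(\tilde\xi)\,V(\phi)\,R_z(-\chi)\,V(\phi)^{-1},
\end{equation}
which equals $R_y(\tilde\xi)\,e^{i\chi\,\bm m\cdot\bm\sigma}$ for $\delta\le\pi-w_2$.

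\subsubsection{Duration and amplitude.}
The stroke contains four rotations on the scale $w_1$ and $8n$ rotations on the scale $w_2$. We implement each as in Sec.~\ref{sec:gates}, with degree $d=\lceil K^{1/2}/w_i\rceil$. By (\ref{eq:gate}) and (\ref{eq:tail}), their total error is smaller than any inverse power of $T$. Their total duration, and the total number of kicks in the stroke, are both $O(TK^{-1/2})$.

We then replace each kick as in Sec.~\ref{sec:weak}, with $M=\lceil K^{1/4}\rceil$ and $k=320$. This adds a time $O(TK^{-1/4})$ and an error $O(TM^{-k})=O(T^{-3})$. The whole stroke lasts $4nL+O(TK^{-1/4})$, which is less than $T$ for large $T$. Moreover, $|u|\le1$ until the final switch to $u=r$. The implementation errors are negligible in what follows.

\subsubsection{Friction.}
We evaluate (\ref{eq:A}) in four ranges of $\delta$, using $\Theta/2+\xi=\delta/2$ and $\varrho\le C\delta^{\nu-1}$. In the first two ranges $\phi=O(1/K)$, and $y=T\delta[1+o(1)]$ uniformly.

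For $\delta\le w_1$ we have $\chi=\pi/2$, and
\[
A=\langle{\downarrow}|R_y(\pi/2)\,i\,\bm m\cdot\bm\sigma|{\uparrow}\rangle+O(\delta)=if+O(\delta).
\]
By (\ref{eq:f}) and dominated convergence, $T^\nu\int_0^{w_1}\varrho f^2d\delta\to\varrho_0I[S]$. The squared remainder contributes $O(w_1^{\nu+2})=o(T^{-\nu})$, and the cross term is then $o(T^{-\nu})$ by the Cauchy--Schwarz inequality.

For $w_1\le\delta\le2w_1$ we have $e^{i\chi\bm m\cdot\bm\sigma}=R_y(-\chi)+O(|\bm m-\bm e_y|)$, so that $U=R_y(\xi)+O(|\bm m-\bm e_y|)$. By (\ref{eq:azimuth}), this range contributes $O(T^{-\nu}/K)$.

For $2w_1\le\delta\le\pi-w_2$ we have $\chi=0$. The filter cancels, $U=R_y(\xi)$ and $A=0$.

For $\delta>\pi-w_2$, equation (\ref{eq:B}) and $\tilde\xi=O(w_2)$ show that $U$ is diagonal up to $O(Tw_2^2)$. Both ground states equal $|{\downarrow}\rangle$ up to a sign and an error $O(w_2)$. Hence $A=O(Tw_2^2)$, and this range contributes $O(T^2w_2^5)=O(T^{-9/4})=o(T^{-\nu})$.

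Adding the four contributions, we find
\begin{equation}
\limsup_{T\to\infty}\,T^\nu\mathcal F(T)\le\varrho_0\,I[S].
\end{equation}
Since $I[S]$ can be taken arbitrarily close to $\kappa_\nu$, this matches the lower bound of Sec.~\ref{sec:lower}. It completes the proof of (\ref{eq:main}), with or without the restriction $|\lambda|\le\lambda^*$.

\section{Conclusions}\label{sec:concl}

We have separated the inner friction that disorder imposes on a spin Otto engine from the part that better driving can remove. If the final control field is weaker than the static one, the unavoidable part is exponentially small in the stroke time. If it is stronger, the nearly antialigned spins impose an algebraic loss, whose leading term (\ref{eq:main}) we have determined exactly. Arbitrarily strong pulses do not lower this term. The result fixes the extractable work (\ref{eq:Wmax}), the power near the ideal efficiency (\ref{eq:Pmax}) and the optimal defect density (\ref{eq:ising}) of the Ising chain.

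Some questions remain open. Below threshold we have only bracketed the exponential rate, with an upper bound on the friction that relies on strong pulses, and we have not treated the threshold $r=1$ itself. Above threshold, our construction proves that the limit is attainable, but it approaches the limit slowly and is not meant as a practical pulse sequence. At moderate durations, the bound (\ref{eq:finite}) and the diffraction profiles provide benchmarks against which simpler protocols can be judged.

\end{document}
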